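\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Irreducible subvarieties with vanishing class via torus quotients.}
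\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a smooth connected projective threefold inside a smooth complete toric variety, whose structure sheaf is zero in the Grothendieck group of the ambient variety. In particular the threefold is rationally equivalent to zero. Such subvarieties exist in every dimension $k\geq 3$, and they occur in unbounded families. Conversely, we prove that on any smooth complete variety an irreducible curve or surface has non-zero class, and that the irreducible curves or surfaces of a given class are bounded. This determines exactly the dimensions in which these two properties of subvarieties hold without projectivity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The degree of a subvariety of a smooth projective variety is a positive integer that depends only on its homology class. This has two basic consequences:
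\begin{enumerate}
\item[(N)] no subvariety is homologous to zero;
\item[(B)] the subvarieties in a given homology class form a bounded family.
\end{enumerate}
Here and below we work over $\CC$, and subvarieties are closed, reduced and \emph{irreducible}. Both statements extend to compact K\"ahler manifolds; for (B) see Fujiki \cite{Fujiki} and Lieberman \cite{Lieberman}.

For smooth complete varieties, the analogous statements about effective cycles have long been known to fail. Hironaka constructed a smooth complete threefold with two curves whose sum is homologous to zero \cite[Appendix~B, Example~3.4.1]{Hartshorne}, and Fujino--Payne \cite{FP} found smooth complete toric threefolds on which every curve class is effective. Reducibility is essential in these examples, since an irreducible curve has positive degree on the complement of any affine open subset that it meets. Indeed, an irreducible curve homologous to zero is the classical certificate that a Moishezon manifold is not a scheme \cite[Appendix~B, Example~3.4.2]{Hartshorne}. This argument cannot be iterated, because a divisor on a subvariety may be reducible. To our knowledge it has remained undecided whether (N) and (B) hold on every smooth complete variety.

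We answer both questions for subvarieties of every dimension. The two properties hold for curves and surfaces. Both fail in each dimension $k\geq 3$, even when the subvarieties are smooth and the ambient variety is toric.

\subsection{Subvarieties with vanishing class.}
Let $K_0(X)$ denote the Grothendieck group of coherent sheaves on a smooth variety $X$.

\begin{theorem}\label{thm:A}
Fix $k\geq 3$. There exist a smooth complete toric variety $X$ and a smooth projective subvariety $Z\subseteq X$ of dimension $k$, such that
\[ [\oh_Z]=0\in K_0(X).\]
In particular $Z$ is rationally equivalent to zero, and $\chi(Z,\mathcal{E}\vert_Z)=0$ for every vector bundle $\mathcal{E}$ on $X$.
\end{theorem}

For $k=3$ the variety $Z$ is explicit: it is the blow-up of a product of curves of genera $1$, $2$ and $8$ along $25$ curves and $180$ points. If we ask only for the cycle class to vanish, then there is no restriction on the birational type.

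\begin{theorem}\label{thm:B}
Every variety of dimension at least $3$ is birational to a normal projective subvariety $Z$ of a smooth complete toric variety, such that $Z$ is rationally equivalent to zero.
\end{theorem}

We obtain the ambient variety from a lattice of divisors on $Z$ that contains no ample divisor, but contains an ample family in the sense of Borelli \cite{Borelli}. Embeddings in toric varieties were studied by W{\l}odarczyk \cite{Wlodarczyk}, and their construction from such lattices is due to Hausen \cite{Hausen}. The new point is that the Euler characteristic can vanish identically on the lattice. The nearest numerical phenomenon we know of is due to Koll\'ar \cite[Section~5.3]{Kollar}, who constructed Moishezon threefolds with Picard group $\ZZ$ whose big generator has non-positive cube. Those threefolds are not schemes.

\subsection{Unbounded families.}
On a projective variety, the subschemes with a given Hilbert polynomial are bounded. Without a polarisation one can instead fix the entire class in $K_0(X)$. This does not suffice, even for smooth connected subschemes.

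\begin{theorem}\label{thm:C}
Fix $k\geq 3$. The variety $X$ in Theorem \ref{thm:A} can be chosen so that the smooth projective $k$-dimensional subvarieties $Z\subseteq X$ with $[\oh_Z]=0$ are unbounded (see Definition \ref{def:bounded}).
\end{theorem}

\subsection{Curves and surfaces.}
The \emph{divisorial degrees} of a $k$-dimensional subvariety $Z\subseteq X$ are the numbers $D_1\cdots D_k\cdot Z$, where $D_1,\ldots,D_k$ range over the divisors on $X$. They depend only on the homology class of $Z$.

\begin{theorem}\label{thm:D}
Let $X$ be a smooth complete variety, and let $k\in\{1,2\}$.
\begin{enumerate}
\item Every $k$-dimensional subvariety of $X$ has a non-zero divisorial degree.
\item The $k$-dimensional subvarieties of $X$ with given divisorial degrees are bounded.
\end{enumerate}
\end{theorem}

The case of curves is classical. For surfaces we combine the Hodge index theorem with Kleiman's use of complements of affine open subsets \cite[Chapter~IV]{Kleiman}.

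\begin{corollary}
Fix $k\geq 1$. The following are equivalent.
\begin{enumerate}
\item Property \textup{(N)} holds for the $k$-dimensional subvarieties of every smooth complete variety.
\item Property \textup{(B)} holds for the $k$-dimensional subvarieties of every smooth complete variety.
\item $k\leq 2$.
\end{enumerate}
\end{corollary}

Our results are sharp in the dimension of the subvariety, but we do not determine the smallest possible codimension. The examples for Theorems \ref{thm:A} and \ref{thm:C} have codimension $192$.

\section{Background}
\subsection{Smooth complete toric varieties.}
All varieties are integral, separated and of finite type over $\CC$. We need two standard facts.

\begin{theorem}[\cite{Sumihiro}; \cite{CLS}, Theorem 11.1.9]\label{thm:completion}
Every smooth toric variety is an open subset of a smooth complete toric variety.
\end{theorem}

\begin{theorem}[\cite{Danilov}, Theorem 10.8]\label{thm:danilov}
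Let $X$ be a smooth complete toric variety. The Chow ring $\CH^*(X)$ is generated by divisor classes, it is free of finite rank as an abelian group, and the cycle map $\CH^*(X)\to H^*(X,\ZZ)$ is an isomorphism.
\end{theorem}

\begin{lemma}\label{lem:criterion}
Let $Z$ be a $k$-dimensional subvariety of a smooth complete toric variety $X$.
\begin{enumerate}
\item If $c_1(L)^k\cdot Z=0$ for all $L\in\Pic(X)$, then $[Z]=0$ in $\CH_k(X)$.
\item If $\chi(Z,L\vert_Z)=0$ for all $L\in\Pic(X)$, then $[\oh_Z]=0$ in $K_0(X)$ and $[Z]=0$ in $\CH_k(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:danilov} and polarisation, the powers $c_1(L)^j$ span $\CH^*(X)_\QQ$. By Poincar\'e duality, a class in $\CH^*(X)_\QQ$ that pairs to zero with all these powers is zero. As $\CH^*(X)$ is torsion-free, this gives (1).

For (2), put $\tau=\ch(\oh_Z)\td(X)$. The Hirzebruch--Riemann--Roch theorem \cite[Corollary~15.2.1]{Fulton} gives $\int_X\tau\exp(m\,c_1(L))=0$ for all $m\in\ZZ$. Comparing coefficients of powers of $m$, we see that $\tau$ pairs to zero with every $c_1(L)^j$. Hence $\tau=0$, and so $\ch(\oh_Z)=0$. The leading term of $\ch(\oh_Z)$ is $[Z]$, which therefore vanishes.

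The Chern character is an isomorphism $K_0(X)_\QQ\to\CH^*(X)_\QQ$ \cite[Example~15.2.16]{Fulton}, so it remains to check that $K_0(X)$ is torsion-free. The group $\CH^*(X)$ surjects onto the graded group associated to the filtration of $K_0(X)$ by dimension of support \cite[Example~15.1.5]{Fulton}. The source is free and the two groups have the same finite rank, so this surjection is an isomorphism. Thus $K_0(X)$ is free.
\end{proof}

\subsection{Blow-ups of threefolds.}
We regard a binomial coefficient $\binom{\ell}{j}$ as a polynomial in $\ell$.

\begin{lemma}\label{lem:RR}
Let $Y$ be a smooth projective threefold, and let $\pi:Z\to Y$ be the blow-up along pairwise disjoint centres $C_\alpha$, each a point or a smooth connected curve. Let $E_\alpha$ be the exceptional divisors. If $C_\alpha$ is a curve, let $g_\alpha$ be its genus and $\nu_\alpha$ the degree of its normal bundle. Given a divisor $M$ on $Y$ and integers $\ell_\alpha$, put $D=\pi^*M+\sum\ell_\alpha E_\alpha$. Then
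\begin{align*}
\chi(Z,\oh(D))&=\chi(Y,\oh(M))+\sum_{\mathrm{points}}\binom{\ell_\alpha}{3}
-\sum_{\mathrm{curves}}\left[(M\cdot C_\alpha+1-g_\alpha)\binom{\ell_\alpha}{2}+\nu_\alpha\binom{\ell_\alpha+1}{3}\right],\\
D^3&=M^3+\sum_{\mathrm{points}}\ell_\alpha^3-\sum_{\mathrm{curves}}\left[3(M\cdot C_\alpha)\ell_\alpha^2+\nu_\alpha\ell_\alpha^3\right].
\end{align*}
\end{lemma}
\begin{proof}
Both sides of the first formula are polynomials in the $\ell_\alpha$, so we may assume $\ell_\alpha=-n_\alpha\leq 0$. Then $R\pi_*\oh(-\sum n_\alpha E_\alpha)=\prod\mathcal{I}_{C_\alpha}^{n_\alpha}$. Dropping the index, a centre $C$ with normal bundle $N$ therefore contributes
\[ -\sum_{j=0}^{n-1}\chi\big(C,\mathrm{Sym}^jN^\vee\otimes\oh(M)\big).\]
For a point this equals $-\binom{n+2}{3}=\binom{-n}{3}$. For a curve, $\mathrm{Sym}^jN^\vee$ has rank $j+1$ and degree $-\nu\binom{j+1}{2}$, so the contribution is
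\[ -(M\cdot C+1-g)\binom{n+1}{2}+\nu\binom{n+1}{3}.\]
We have $\binom{n+1}{2}=\binom{-n}{2}$ and $\binom{n+1}{3}=-\binom{-n+1}{3}$, which gives the first formula. The second follows by applying the first to $mD$ and taking the coefficient of $m^3$.
\end{proof}

\subsection{Bounded families.}
\begin{definition}\label{def:bounded}
A set $\mathscr{S}$ of subvarieties of a complete variety $X$ is \emph{bounded} if there exist a scheme $B$ of finite type and a closed subset $\mathcal{Z}\subseteq X\times B$, such that every member of $\mathscr{S}$ is set-theoretically a fibre of $\mathcal{Z}\to B$.
\end{definition}

Finite unions of bounded sets are bounded, and so is the image of a bounded set under a morphism of complete varieties. By the theory of Chow varieties, the subvarieties of a projective variety whose degree is at most a given number are bounded.

\begin{remark}\label{rmk:h0}
Since we are in characteristic zero, we may stratify $B$ and take reduced structures so that $\mathcal{Z}\to B$ is flat with reduced fibres. By semicontinuity, if $\mathscr{S}$ is bounded and $L\in\Pic(X)$, then the numbers $h^0(Z,L\vert_Z)$ for $Z\in\mathscr{S}$ are bounded.
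\end{remark}

\section{Embeddings in toric varieties}
\subsection{The ambient variety.}
We glue five GIT quotients of a vector space and select a separated open subset by majority vote. The mechanism is the pairwise overlap condition for torus quotients of \cite[Section~3.1]{ADHL}. We use it in the combinatorial form that no two sets in a family cover the index set, as Hubbard \cite{Hubbard} does for polygon spaces. Our family consists of the subsets of $[5]:=\{1,\ldots,5\}$ of size at most two.

Fix an integer $r\geq1$ and five bases $S_1,\ldots,S_5$ of the lattice $\ZZ^5$. Let $T=(\CC^*)^5$, with character group $\ZZ^5$, and let
\[ V:=\bigoplus_{i=1}^5\bigoplus_{w\in S_i}V_{i,w},\]
where $V_{i,w}=\CC^{r+1}$ and $T$ acts on $V_{i,w}$ through the character $w$. Let $U_i\subseteq V$ be the open subset on which the component in $V_{i,w}$ is non-zero for every $w\in S_i$.

Since $S_i$ is a basis, there is a principal $T$-bundle $U_i\to X_i$, where $X_i$ is the total space of a sum of line bundles over $\prod_{w\in S_i}\PP(V_{i,w})=(\PP^r)^5$. The varieties $X_i$ glue along the open subsets $(U_i\cap U_j)/T$ to a smooth integral scheme, which need not be separated.

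\begin{definition}\label{def:ambient}
Let $X^\circ$ be the open subscheme of $\bigcup_iX_i$ consisting of the points that lie in at least three of the $X_i$. For $x\in\ZZ^5$, let $\oh(x)$ be the line bundle on $X^\circ$ whose local sections are the functions $f$ on invariant open subsets of $V$ that satisfy $f(t\cdot v)=t^xf(v)$.
\end{definition}

\begin{lemma}\label{lem:ambient}
The scheme $X^\circ$ is a smooth toric variety of dimension $25(r+1)-5$. Every line bundle on $X^\circ$ is isomorphic to $\oh(x)$ for some $x\in\ZZ^5$.
\end{lemma}
\begin{proof}
Two subsets of $[5]$ of size at least three have a common element. Hence any two points of $X^\circ$ lie in a common $X_i$, and the open subsets $(X^\circ\cap X_i)\times(X^\circ\cap X_i)$ cover $X^\circ\times X^\circ$. The diagonal is closed in each of them because $X_i$ is separated. Thus $X^\circ$ is separated.

Each $U_i$ is invariant under the torus of diagonal matrices acting on $V$, and contains its open orbit. Therefore $X^\circ$ is a toric variety for the quotient of this torus by $T$. Its Picard group is generated by the invariant prime divisors. Each of these is cut out by a coordinate function on some $V_{i,w}$, which is a section of $\oh(w)$.
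\end{proof}

Using Theorem \ref{thm:completion}, we fix a smooth complete toric variety $X(S,r)$ containing $X^\circ$ as an open subset, where $S=(S_1,\ldots,S_5)$.

\subsection{Majority families.}
\begin{definition}\label{def:majority}
Let $Z$ be a projective variety. A Cartier divisor is \emph{ample along} an open subset $Z'\subseteq Z$ if some positive multiple of it is linearly equivalent to $A+E$, where $A$ is ample and $E$ is an effective Cartier divisor disjoint from $Z'$.

A \emph{majority family} on $Z$ is a homomorphism $x\mapsto D(x)$ from $\ZZ^5$ to the group of Cartier divisors, together with open subsets $Z_1,\ldots,Z_5\subseteq Z$ and bases $S_1,\ldots,S_5$ of $\ZZ^5$, such that:
\begin{enumerate}
\item Every point of $Z$ lies in at least three of the $Z_i$.
\item For all $i\in[5]$ and $w\in S_i$, the divisor $D(w)$ is ample along $Z_i$.
\end{enumerate}
\end{definition}

The following version of Hausen's construction \cite{Hausen} keeps the ambient variety fixed when the divisors are rescaled. We need this for Theorem \ref{thm:C}.

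\begin{proposition}\label{prop:embedding}
Let $Z$ be a projective variety of dimension $k$ with a majority family. There exists $m_0>0$ such that, for every positive multiple $m$ of $m_0$, there are an integer $r$ and a closed immersion
\[ \varphi_m:Z\longrightarrow X(S,r)\]
with image in $X^\circ$, satisfying $\varphi_m^*\oh(x)\cong\oh_Z(D(mx))$ for all $x\in\ZZ^5$. If $Z$ is smooth, then we may take $r=2k+1$ for every such $m$.
\end{proposition}
\begin{proof}
Choose $m_0$ so that for all its positive multiples $m$, all $i$, and all $w\in S_i$, we have
\[ mD(w)\sim A_{i,w}+E_{i,w},\]
with $A_{i,w}$ very ample and $E_{i,w}$ effective and disjoint from $Z_i$. Fix such an $m$. For $r$ large enough, each $\oh_Z(A_{i,w})$ has $r+1$ sections, not necessarily independent, that define a closed immersion $\iota_{i,w}:Z\to\PP^r$. If $Z$ is smooth then $r=2k+1$ suffices, by general projection. Multiplying these sections by an equation of $E_{i,w}$ gives $r+1$ sections of $\oh_Z(mD(w))$ with no common zero on $Z_i$.

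Consider the principal $T$-bundle
\[ \widehat{Z}:=\Spec_Z\Big(\bigoplus_{x\in\ZZ^5}\oh_Z(D(mx))\Big)\longrightarrow Z.\]
The chosen sections are homogeneous functions on $\widehat{Z}$, and together they define a $T$-equivariant morphism $\widehat{Z}\to V$. It sends the preimage of $Z_i$ into $U_i$. By Definition \ref{def:majority} (1) it descends to a morphism $\varphi_m:Z\to X^\circ$, and by construction $\varphi_m^*\oh(x)\cong\oh_Z(D(mx))$.

For $w\in S_i$, the composite $Z_i\to X_i\to\PP(V_{i,w})$ is the restriction of $\iota_{i,w}$. Hence $\varphi_m$ separates points and tangent vectors on each $Z_i$. Any two points of $Z$ lie in a common $Z_i$, so $\varphi_m$ separates points and tangent vectors on $Z$. As $Z$ is complete and $X(S,r)$ is separated, $\varphi_m$ is proper, and thus a closed immersion.
\end{proof}

\begin{remark}\label{rmk:pullback}
By Lemma \ref{lem:ambient}, every line bundle on $X(S,r)$ pulls back under $\varphi_m$ to $\oh_Z(D(mx))$ for some $x\in\ZZ^5$. In particular the divisors added in completing $X^\circ$ give no further line bundles on $Z$.
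\end{remark}

\section{Subvarieties with vanishing class}
\subsection{Labelled blow-ups.}
For $x\in\RR^5$ and $J\subseteq[5]$, write $x_J:=\sum_{j\in J}x_j$ and $s=s(x):=x_1+\cdots+x_5$.

\begin{definition}\label{def:labelled}
Let $\pi:Z\to Y$ be as in Lemma \ref{lem:RR}, and let $H$ be an ample divisor on $Y$. A \emph{labelling} assigns to each centre $C_\alpha$ a subset $J_\alpha\subseteq[5]$ of size one or two, and a positive integer $a_\alpha$, its weight. Given a labelling, let
\[ D(x):=s(x)\,\pi^*H+\sum_\alpha a_\alpha\,x_{J_\alpha}E_\alpha,\qquad
Z_i:=Z\setminus\bigcup_{\{\alpha\,\vert\, i\in J_\alpha\}}E_\alpha.\]
\end{definition}

\begin{proposition}\label{prop:labelled}
For every labelling there are bases $S_1,\ldots,S_5$ of $\ZZ^5$ that make these data a majority family on $Z$. They can be chosen so that $s(w)>0$ for all $w\in S_i$.
\end{proposition}
\begin{proof}
A point of $Z$ lies on at most one $E_\alpha$, and $\#J_\alpha\leq2$. Hence it lies in at least three of the $Z_i$.

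Choose a rational $\delta>0$ so small that, for every set $I$ of centres, $\pi^*H-\delta\sum_{\alpha\in I}E_\alpha$ is the pullback of an ample class on the blow-up of $Y$ along the centres in $I$. These classes are nef on $Z$, and the one for which $I$ contains every centre is ample. Taking convex combinations, we see that
\begin{equation}\label{eq:ample}
\pi^*H-\sum_\alpha\delta_\alpha E_\alpha\ \text{ is ample whenever }0<\delta_\alpha\leq\delta\text{ for all }\alpha.
\end{equation}

Fix $i\in[5]$. Let $\sigma_i\subseteq\RR^5$ be the open cone defined by
\[ s(x)>0,\qquad x_{J_\alpha}>0\ \text{ if }i\in J_\alpha,\qquad 0<-a_\alpha x_{J_\alpha}<\delta s(x)\ \text{ if }i\notin J_\alpha.\]
It is non-empty, since it contains $e_i-\eta\sum_{j\neq i}e_j$ for small $\eta>0$. Given $w\in\sigma_i\cap\ZZ^5$, put $\delta_\alpha=\delta$ if $i\in J_\alpha$, and $\delta_\alpha=-a_\alpha w_{J_\alpha}/s(w)$ otherwise. Then
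\[ D(w)=s(w)\Big(\pi^*H-\sum_\alpha\delta_\alpha E_\alpha\Big)+\sum_{\{\alpha\,\vert\, i\in J_\alpha\}}\big(a_\alpha w_{J_\alpha}+\delta s(w)\big)E_\alpha.\]
The first term is ample by \eqref{eq:ample}, and the second is effective and disjoint from $Z_i$. Thus $D(w)$ is ample along $Z_i$.

It remains to find a basis of $\ZZ^5$ in $\sigma_i$. Choose a primitive vector $v_1\in\sigma_i$ and extend it to a basis $v_1,\ldots,v_5$. For large $n$, the basis $v_1,v_2+nv_1,\ldots,v_5+nv_1$ lies in $\sigma_i$.
\end{proof}

The proposition places no bound on the number of centres. We now use this freedom to cancel every term of the formulae in Lemma \ref{lem:RR}.

\subsection{Two threefolds.}
Put
\[ Q:=\sum_{i=1}^5\binom{x_i}{2},\qquad R:=\sum_{i=1}^5\binom{x_i}{3},\qquad p_j:=\sum_{i=1}^5x_i^j.\]

\begin{lemma}\label{lem:identities}
We have
\begin{align*}
\sum_{i<j}\binom{x_i+x_j}{2}&=\binom{s}{2}+3Q, & \sum_{i<j}\binom{x_i+x_j}{3}&=R+(s-2)Q,\\
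\sum_{i<j}(x_i+x_j)^2&=s^2+3p_2, & \sum_{i<j}(x_i+x_j)^3&=p_3+3sp_2.
\end{align*}
\end{lemma}
\begin{proof}
Each index lies in four pairs. By Vandermonde's identity the first sum equals $4Q+\sum_{i<j}x_ix_j$, while $\binom{s}{2}=Q+\sum_{i<j}x_ix_j$. Likewise the second sum equals
\[ 4R+\sum_i\binom{x_i}{2}(s-x_i)=4R+(s-2)Q-3R,\]
because $(x_i-2)\binom{x_i}{2}=3\binom{x_i}{3}$. The last two identities are the leading homogeneous parts of the first two.
\end{proof}

\begin{proposition}\label{prop:chi}
There is a labelled blow-up $Z$ such that $\chi(Z,\oh(D(x)))=0$ for all $x\in\ZZ^5$.
\end{proposition}
\begin{proof}
Let $B_1,B_2,B_3$ be smooth projective curves of genera $1,2,8$, and let $Y=B_1\times B_2\times B_3$. Let $H$ be the sum of the pullbacks of divisors of degrees $1,1,2$ on the three factors. Then $H$ is ample and
\[ \chi(Y,\oh(sH))=s(s-1)(2s-7).\]

Choose globally generated line bundles of degree $3$ on $B_1$ and on $B_2$. On $B_2$, any line bundle of degree $3$ not of the form $\omega_{B_2}(b)$ will do. Their external product is ample and globally generated, so it has a smooth connected member $\Gamma\subseteq B_1\times B_2$. We have $\Gamma^2=18$ and $K_{B_1\times B_2}\cdot\Gamma=6$, so $\Gamma$ has genus $13$.

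We take the following centres, all of weight one.
\medskip
\begin{center}
\begin{tabular}{l|ccccc}\toprule
centre & label & number per label & $H\cdot C$ & $g$ & $\nu$\\ \midrule
$\Gamma\times\{t\}$ & $\{i\}$ & 1 & 6 & 13 & 18\\
$\{b\}\times B_3$ & $\{i,j\}$ & 2 & 2 & 8 & 0\\
point & $\{i,j\}$ & 18 & & & \\ \bottomrule
\end{tabular}
\end{center}
\medskip
Here we use $5$ distinct points $t\in B_3$, then $20$ distinct points $b\in(B_1\times B_2)\setminus\Gamma$, and finally $180$ distinct points of $Y$ lying on none of the resulting curves. The centres are thus pairwise disjoint.

We apply Lemmas \ref{lem:RR} and \ref{lem:identities}, together with $\binom{x_i+1}{3}=\binom{x_i}{3}+\binom{x_i}{2}$. The three rows of the table contribute, respectively,
\[ -(6s-12)Q-18(R+Q),\qquad -2(2s-7)\left(\binom{s}{2}+3Q\right),\qquad 18\big(R+(s-2)Q\big).\]
The terms in $R$ cancel, and the term in $\binom{s}{2}$ cancels $\chi(Y,\oh(sH))$. Therefore
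\[ \chi(Z,\oh(D(x)))=\big(-(6s+6)-6(2s-7)+18(s-2)\big)Q=0.\qedhere\]
\end{proof}

Taking $x=0$ shows that a threefold as in Proposition \ref{prop:chi} has $\chi(\oh_Z)=0$, so it cannot be rational. If we ask only for the cubic term to vanish, then there is a rational example.

\begin{proposition}\label{prop:cube}
There is a labelled blow-up $Z$ of $\PP^3$ such that $D(x)^3=0$ for all $x\in\ZZ^5$.
\end{proposition}
\begin{proof}
Let $H$ be three times a plane, so that a line has $H\cdot C=3$ and $\nu=2$. Choose pairwise disjoint centres as follows. For each label $\{i\}$ take one line of weight $3$. For each label $\{i,j\}$ take three lines and sixty points, all of weight $1$. By Lemmas \ref{lem:RR} and \ref{lem:identities},
\begin{align*}
D(x)^3&=27s^3-\sum_i\big(81sx_i^2+54x_i^3\big)+\sum_{i<j}\big(-27s(x_i+x_j)^2+(60-6)(x_i+x_j)^3\big)\\
&=27s^3-81sp_2-54p_3-27s(s^2+3p_2)+54(p_3+3sp_2)\\
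&=0.\qedhere
\end{align*}
\end{proof}

\subsection{Vanishing and unboundedness.}
\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
First let $k=3$. Let $Z$ be the threefold of Proposition \ref{prop:chi}, with the majority family given by Proposition \ref{prop:labelled}. Put $X=X(S,7)$, which has dimension $195$. Proposition \ref{prop:embedding} gives closed immersions $\varphi_m:Z\to X$ for all positive multiples $m$ of $m_0$. Denote their images by $Z^{(m)}$.

By Remark \ref{rmk:pullback} and Proposition \ref{prop:chi}, every line bundle on $X$ has Euler characteristic zero on $Z^{(m)}$. By Lemma \ref{lem:criterion} (2), the classes of $Z^{(m)}$ in $K_0(X)$ and in $\CH_3(X)$ vanish.

Fix $w\in S_1$. Since $X$ is smooth, $\oh(w)$ extends to a line bundle $L$ on $X$. We have
\[ h^0\big(Z^{(m)},L\vert_{Z^{(m)}}\big)=h^0\big(Z,\oh(mD(w))\big).\]
The divisor $m_0D(w)$ is linearly equivalent to the sum of an ample and an effective divisor, so these numbers tend to infinity with $m$. By Remark \ref{rmk:h0} the subvarieties $Z^{(m)}$ are unbounded.

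For $k>3$, consider $Z^{(m)}\times\PP^{k-3}\subseteq X\times\PP^{k-3}$. The classes of these subvarieties are flat pullbacks of the classes of $Z^{(m)}$, so they vanish. The pullback of $L$ shows that they are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $W$ be a variety of dimension $k\geq3$. Let $Z$ be the threefold of Proposition \ref{prop:cube}, with the majority family given by Proposition \ref{prop:labelled}. On $Z'=Z\times\PP^{k-3}$ put $D'(x)=D(x)+s(x)h$, where $h$ is a hyperplane in the second factor, and $h=0$ if $k=3$. Since $s(w)>0$ for $w\in S_i$, these divisors and the open subsets $Z_i\times\PP^{k-3}$ form a majority family. Moreover
\[ D'(x)^k=\binom{k}{3}s(x)^{k-3}D(x)^3=0.\]

The variety $Z'$ is rational, so a transcendence basis of $\CC(W)$ exhibits this field as a finite extension of $\CC(Z')$. Let $f:Z''\to Z'$ be the normalisation of $Z'$ in $\CC(W)$. Then $Z''$ is normal, projective and birational to $W$. As $f$ is finite and surjective, pullback preserves ample divisors and effective divisors. Hence the divisors $f^*D'(x)$ form a majority family on $Z''$, and $(f^*D'(x))^k=0$ for all $x$. The result follows from Proposition \ref{prop:embedding}, Remark \ref{rmk:pullback} and Lemma \ref{lem:criterion} (1).
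\end{proof}

\section{Curves and surfaces}
\subsection{A positivity criterion.}
In this section we prove Theorem \ref{thm:D}. Let $X$ be a smooth complete variety, and let $W\subseteq X$ be a subvariety of dimension at least two.

\begin{definition}
A \emph{model} of $W$ is a smooth projective variety with a birational morphism to $W$. Let $\Div(W)$ be the direct limit under pullback of the spaces of $\QQ$-divisors on the models of $W$. Fix a model $W_0$ and a very ample divisor $A$ on $W_0$.
\end{definition}

Being nef, big or effective is preserved by pullback between models. Given effective $F,G\in\Div(W)$, there is an effective divisor $\min(F,G)\in\Div(W)$ such that
\[ F-\min(F,G)\qquad\text{and}\qquad G-\min(F,G)\]
are effective and have disjoint supports. To construct it, clear denominators and pass to a model on which the ideal $\oh(-F)+\oh(-G)$ becomes invertible.

\begin{definition}\label{def:form}
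A \emph{surface form} is a symmetric bilinear form $q:\Div(W)\times\Div(W)\to\RR$ that respects linear equivalence and satisfies:
\begin{enumerate}
\item $q(N,F)\geq0$ if $N$ is nef and $F$ is effective.
\item $q(F,G)=0$ if $F$ and $G$ are effective with disjoint supports.
\item $q(A,A)=1$, and $q(F,F)\leq q(F,A)^2$ for all $F$.
\end{enumerate}
We extend $q$ to $\Div(W)_\RR:=\Div(W)\otimes_\QQ\RR$, where (3) continues to hold by continuity. We say $N\in\Div(W)_\RR$ is \emph{$q$-nef} if $q(N,F)\geq0$ for every effective $F\in\Div(W)$.
\end{definition}

On a smooth surface, the coefficientwise maximum of two nef divisors is nef. This is the observation behind Bauer's proof of Zariski decomposition \cite{Bauer}. The next lemma is a substitute for it. It needs a different proof, because a surface form may be negative on a pair of distinct prime divisors.

\begin{lemma}\label{lem:max}
Let $q$ be a surface form, let $N_0\in\Div(W)_\RR$, and let $E,E'\in\Div(W)$ be effective. If $N_0-E$ and $N_0-E'$ are $q$-nef, then so is $N_0-\min(E,E')$.
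\end{lemma}
\begin{proof}
Put $N=N_0-\min(E,E')$, $G=E-\min(E,E')$ and $G'=E'-\min(E,E')$. Then $G$ and $G'$ are effective with disjoint supports, and both $N-G$ and $N-G'$ are $q$-nef.

Let $F$ be effective, and for $n\geq1$ put $M_n=\min(F,nG)$. Since $0\leq M_n\leq nG$, the divisor $M_n$ is disjoint from $G'$. Hence
\[ q(N,M_n)=q(N-G',M_n)\geq0.\]
Since $F-M_n$ is effective and disjoint from $nG-M_n$, we also have
\[ q(N,F-M_n)\geq q(G,F-M_n)=\frac1n\big(q(M_n,F)-q(M_n,M_n)\big).\]

We bound the bracket independently of $n$. On a model carrying $F$, choose an ample divisor $A'$ such that $F+A'$ is nef. From $0\leq M_n\leq F$ and Definition \ref{def:form} (1) and (3), we obtain
\[ q(M_n,F)\geq-q(M_n,A')\geq-q(F,A'),\qquad q(M_n,M_n)\leq q(M_n,A)^2\leq q(F,A)^2.\]
Therefore $q(N,F)\geq-\big(q(F,A')+q(F,A)^2\big)/n$ for every $n$, and so $q(N,F)\geq0$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
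Let $q$ be a surface form. There are divisors $D,D'$ on $X$, with supports not containing $W$, whose pullbacks to $\Div(W)$ satisfy $q(D,D')\neq0$.
\end{proposition}
\begin{proof}
Suppose not. Cover $W$ by affine open subsets $O_1,\ldots,O_n$ of $X$, each meeting $W$. The complement $X\setminus O_i$ has pure codimension one. Choose an effective divisor $D_i$ supported on it, so large that $1$ and a set of generators of the algebra $\oh(O_i)$ are sections of $\oh_X(D_i)$. On a model $W_1$ that dominates $W_0$ and resolves the base ideals of these $n$ linear systems, we have
\[ D_i=P_i+E_i,\]
where $P_i$ is base point free, and $E_i$ is effective and lies over $W\setminus O_i$. The $i$-th linear system embeds $W\cap O_i$, so $P_i$ is nef and big. By Kodaira's lemma there is an integer $b>0$ with
\begin{equation}\label{eq:kodaira}
bP_i\sim A+F_i,\qquad F_i\text{ effective},
\end{equation}
for all $i$. Hence $c_i:=q(D_i,A)\geq q(P_i,A)\geq 1/b>0$.

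Put $D=D_1/c_1$. The element $D-D_i/c_i$ is orthogonal to $A$, and by our assumption it is isotropic. By Definition \ref{def:form} (3) the form $q$ is negative semidefinite on $A^\perp$, so an isotropic element of $A^\perp$ lies in the radical of $q$. As $D_i-E_i$ is nef, it follows that $D-E_i/c_i$ is $q$-nef for every $i$.

Let $A'$ be an ample divisor on $W_1$, and let $\epsilon>0$. Choose positive rational numbers $u_i$ so close to $1/c_i$ that the $\RR$-divisors $\epsilon A'+(1/c_i-u_i)E_i$ are ample. Then $D+\epsilon A'-u_iE_i$ is $q$-nef for every $i$. Applying Lemma \ref{lem:max} repeatedly, we find that $D+\epsilon A'-E$ is $q$-nef for some $E$ satisfying $0\leq E\leq u_iE_i$ for all $i$. The $E_i$ have no common point, because the $O_i$ cover $W$. Thus $E=0$. Letting $\epsilon\to0$, we see that $D$ is $q$-nef. Now \eqref{eq:kodaira} gives
\[ q(D,D_1)=q(D,P_1)+q(D,E_1)\geq\frac1b\,q(D,A)=\frac1b>0.\]
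Hence $q(D_1,D_1)>0$, contrary to our assumption.
\end{proof}

\subsection{Non-vanishing and boundedness.}
\begin{proof}[Proof of Theorem \ref{thm:D}]
We treat surfaces in the first three steps, and then deduce the result for curves.

\medskip
\emph{Step 1}. Let $W\subseteq X$ be a surface. By the Hodge index theorem, $q(F,G)=(F\cdot G)/A^2$ is a surface form. Proposition \ref{prop:nonzero} gives divisors on $X$ with $D\cdot D'\cdot W\neq0$. This proves (1) for $k=2$.

\medskip
\emph{Step 2}. Suppose that $\mathscr{S}$ is an unbounded set of surfaces in $X$, all with the same divisorial degrees. Choose a minimal closed subset $W\subseteq X$ such that the members of $\mathscr{S}$ contained in $W$ are unbounded. Then $W$ is irreducible, of dimension at least three. Fix $W_0$ and $A$ as above, and let $\Delta_0\subsetneq W$ be a closed subset outside which $W_0\to W$ is an isomorphism.

For a surface $\Sigma\subseteq W$ not contained in $\Delta_0$, let $d(\Sigma)$ be the $A$-degree of its strict transform in $W_0$. Given a closed subset $\Delta$ with $\Delta_0\subseteq\Delta\subsetneq W$, and a real number $t$, let
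\[ \mathscr{S}(\Delta,t):=\{\Sigma\in\mathscr{S}\ \vert\ \Sigma\subseteq W,\ \Sigma\not\subseteq\Delta,\ d(\Sigma)>t\}.\]
This set is non-empty. Otherwise, every member of $\mathscr{S}$ in $W$ would either lie in $\Delta$ or be the image of a surface of degree at most $t$ in $W_0$. The former are bounded by the minimality of $W$, and the latter are bounded too, contradicting the choice of $W$. The collection of sets $\mathscr{S}(\Delta,t)$ is closed under finite intersections, so it is contained in an ultrafilter $\mathscr{U}$ on $\mathscr{S}$.

\medskip
\emph{Step 3}. Let $F,G$ be $\QQ$-divisors on a model $W'$ dominating $W_0$. The strict transform $\Sigma'\subseteq W'$ is defined for $\mathscr{U}$-almost all $\Sigma$, and we put
\[ q(F,G):=\lim_{\mathscr{U}}\frac{F\cdot G\cdot\Sigma'}{d(\Sigma)}.\]
We check that this limit is finite. Let $A'$ be ample on $W'$. As $A$ is nef and big on $W'$, we have $cA\sim A'+E$ for some $c>0$ and some effective $E$. For $\mathscr{U}$-almost all $\Sigma$ the surface $\Sigma'$ is not contained in $E$, and then
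\[ A'\cdot A'\cdot\Sigma'\leq c\,A\cdot A'\cdot\Sigma'\leq c^2d(\Sigma).\]
Each of $F$ and $G$ is a difference of ample classes, and for any ample class $N$ the class $nA'-N$ is ample for large $n$. Thus $|F\cdot G\cdot\Sigma'|$ is at most a constant multiple of $A'\cdot A'\cdot\Sigma'$, and the limit is finite. By the projection formula it does not depend on $W'$.

The form $q$ is a surface form. Indeed, Definition \ref{def:form} (1) holds because $\mathscr{U}$-almost no $\Sigma'$ lies in a given effective divisor, (2) is clear, and (3) is the Hodge index theorem on a resolution of $\Sigma'$. If $D,D'$ are divisors on $X$, then $D\cdot D'\cdot\Sigma$ is independent of $\Sigma\in\mathscr{S}$, while $d(\Sigma)$ tends to infinity along $\mathscr{U}$. Hence $q(D,D')=0$. This contradicts Proposition \ref{prop:nonzero}, and proves (2) for $k=2$.

\medskip
\emph{Step 4}. Let $C\subseteq X$ be a curve. Every divisor on $X\times\PP^1$ is linearly equivalent to $D+ah$, where $D$ is pulled back from $X$ and $h=X\times\{0\}$. We have
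\[ (D+ah)\cdot(D'+a'h)\cdot(C\times\PP^1)=a'\,(D\cdot C)+a\,(D'\cdot C).\]
So the divisorial degrees of $C$ determine those of the surface $C\times\PP^1$, and if the former all vanish then so do the latter. Moreover, if a set of surfaces $C\times\PP^1$ is bounded, then intersecting with $X\times\{0\}$ shows that the curves $C$ are bounded. Both statements for $k=1$ therefore follow from the case $k=2$, applied to $X\times\PP^1$.
\end{proof}

\end{document}
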